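# Darboux surfaces in Euclidean space with constant Gaussian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a surface of $\mathbb R^3$ with constant Gaussian curvature $K\neq0$ that is swept out by a rigid curve is helicoidal. Both the curve and its motion are arbitrary.

## 1. Introduction and statement of the result

We study the following question.

> *Which surfaces of constant Gaussian curvature in $\mathbb R^3$ are swept out by a moving rigid curve?*

Surfaces generated in this way go back to Darboux [3, Livre I].

**Definition 1.1.** A *Darboux surface* is a smooth immersion
$$\Psi(s,t)=g(t)\alpha(s)=A(t)\alpha(s)+\beta(t),\qquad (s,t)\in I\times J,$$
where $\alpha$ is a space curve and $g(t)$ is a rigid motion with linear part $A(t)\in SO(3)$. A surface is *helicoidal* if some Killing field of $\mathbb R^3$, other than a translation, is tangent to it everywhere. This includes the surfaces of revolution.

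If $g$ is a one-parameter group of screw motions, the question reduces to an ordinary differential equation, studied by Minding [8]. The surface $(\rho\cos t,\rho\sin t,z(\rho)+ht)$ has constant curvature $K$ exactly when, for some constant $C$,
$$z'^2=\frac1{C-K\rho^2}-1-\frac{h^2}{\rho^2}.\tag{1.1}$$
The other results that we know restrict either the motion or the curve:

1. If $A$ is the identity, the surface is a translation surface. Such a surface with constant $K$ is cylindrical if its two generating curves lie in orthogonal planes (Liu [5]), or if one of them is planar, or if $K=0$ (López and Moruz [7]).
2. Hasanis and López [4] removed these assumptions: no translation surface has constant $K\ne0$. They name Darboux surfaces as the origin of their problem, and their paper is our starting point.
3. A surface with constant $K\neq0$ that is foliated by arcs of circles lies in a sphere, or else the circles are coaxial (López [6]).

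We answer the question for $K\neq0$ without any restriction.

**Theorem 1.2.** *Let $S$ be a Darboux surface with constant Gaussian curvature $K\neq0$ and unit normal $\mathbf N$. Then the tangent planes move rigidly with the curve, that is, $A(t)^{-1}\mathbf N(s,t)$ does not depend on $t$. Moreover, $S$ is helicoidal.*

Conversely, a helicoidal surface is locally swept out by any curve transversal to its orbits. So the list of solutions is Minding's family (1.1). If $A$ is the identity, the first assertion gives $\mathbf N_t=0$, which is incompatible with $K\ne0$. This is the theorem of [4].

The hypothesis $K\ne0$ is needed. A non-circular quadratic cone is not helicoidal or cylindrical. But planes parallel to its tangent planes cut it in parabolas, and homotheties about the vertex make these parabolas congruent.

The elimination of variables used in [4] does not seem feasible for a general motion, so we argue differently. Let $\theta(s,t)$ be the angle between the tangent plane and the osculating plane of the moving curve. In Sec. 2 we reduce to a situation where $e^{2i\theta}$ is a rational function on a product of two algebraic varieties. In Sec. 3 we treat the particular case $\theta_{st}=0$. In Sec. 4 we show that no other case occurs, by studying complex surfaces of constant curvature at points with isotropic tangent plane. In Sec. 5 we prove Th. 1.2.

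## 2. Preliminaries

Throughout, $K\neq0$ is a constant and $\alpha$ is parametrized by arc length, with $\mathbf t=\alpha'$. A dot denotes $d/dt$. The scalar product is extended bilinearly to $\mathbb C^3$. A nonzero vector $e$ is *isotropic* if $\langle e,e\rangle=0$. So are the lines parallel to $e$ and the planes orthogonal to $e$.

The velocity of the motion in the moving frame is the Killing field
$$\xi(t)(x)=A^{-1}(\dot Ax+\dot\beta)=\omega\times x+v.$$
In the fixed frame it is $\zeta=\mathrm{Ad}_g\xi$. Thus $\Psi_t=\zeta(\Psi)=A\xi(\alpha)$ and $\dot\zeta=\mathrm{Ad}_g\dot\xi$. With $\mathbf m=\mathbf t\times\xi(\alpha)$, the curvature equation is
$$\langle\mathbf m,\alpha''\rangle\,\langle\mathbf m,\omega\times\xi(\alpha)+\dot\xi(\alpha)\rangle-\langle\mathbf m,\omega\times\mathbf t\rangle^2=K\langle\mathbf m,\mathbf m\rangle^2.\tag{2.1}$$
The vector $A^{-1}\mathbf N=\mathbf m/|\mathbf m|$ is independent of $t$ if and only if $\Delta=\langle\mathbf m,\dot\xi(\alpha)\rangle$ vanishes identically.

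**Lemma 2.1.** *Suppose that some Darboux surface of curvature $K$ has $\Delta\not\equiv0$. Then there is one for which $\Delta$ and $\alpha''$ never vanish, and $(\alpha,\mathbf t)$ and $\xi$ are integral curves of rational vector fields on $\mathbb R^6$. In particular, it is real analytic.*

*Proof.* Let a smooth curve $\gamma$ satisfy a family of equations $\sum_ja_j(\gamma)\gamma_j'=b(\gamma)$ with polynomial coefficients. Shrink its interval until the real Zariski closure $V$ of the image is minimal. Then $V$ is irreducible. Add the equations $dF(\gamma)\gamma'=0$ for all polynomials $F$ vanishing on $V$.

This linear system is solvable over the field $\mathbb R(V)$. Otherwise a combination of the equations would read $0=b$ with $b\ne0$ on $V$, although $b(\gamma)=0$. A solution is a rational vector field tangent to $V$ and regular at some point of $\gamma$. Its integral curve through that point satisfies the same equations as $\gamma$.

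Now work in a rectangle where $\Delta\neq0$. Apply this construction to $\gamma=(\alpha,\mathbf t)$, with the equations $\alpha'=\mathbf t$, $\langle\mathbf t,\mathbf t'\rangle=0$ and (2.1) for all $t$. Since $\Delta$ does not involve $\alpha''$, we still have $\Delta\ne0$ near the initial point.

If $\langle\mathbf m,\alpha''\rangle\equiv0$, then $\alpha''\equiv0$, because $\mathbf m$ turns about $\mathbf t$ as $t$ varies. Then $\mathbf m$ is affine in $s$ and $\langle\mathbf m,\omega\times\mathbf t\rangle$ is independent of $s$. By (2.1) so is $|\mathbf m|$. Hence $\omega\times\mathbf t=0$ and $K=0$, which is false.

So we may assume $\langle\mathbf m,\alpha''\rangle\ne0$. Apply the construction to $\gamma=\xi$, with the equations (2.1) for all $s$, and recover $g$ by integration. By (2.1) the value of $\xi$ determines $\Delta$, so again $\Delta\neq0$ near the initial point. ∎

**Until the end of Sec. 4 we fix a surface as in Lemma 2.1 and seek a contradiction.** We shrink the intervals when necessary.

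Let $\{\mathbf t,\mathbf n,\mathbf b\}$, $\kappa$ and $\tau$ be the Frenet frame, curvature and torsion of $\alpha$, and put $e_\pm=\mathbf n\pm i\mathbf b$. For a real or complex Killing field $\chi(x)=\omega\times x+v$ set
$$w_0=\langle\chi(\alpha),\mathbf t\rangle,\quad w_\pm=\langle\chi(\alpha),e_\pm\rangle,\quad\omega_0=\langle\omega,\mathbf t\rangle,\quad\omega_+=\langle\omega,e_+\rangle.$$
From $e_+'=-\kappa\mathbf t-i\tau e_+$ we get
$$w_0'=\tfrac\kappa2(w_++w_-),\qquad w_+'=-i\omega_+-\kappa w_0-i\tau w_+,\qquad\omega_+'=-\kappa\omega_0-i\tau\omega_+.\tag{2.2}$$

For $\chi=\xi(t)$ write $w_\pm=re^{\pm i\theta}$ with $r>0$. Then $\Delta=r^2\theta_t$, so $\theta_t\neq0$. The moving curve has normal curvature $\kappa_n=-\kappa\sin\theta$ and geodesic torsion $\tau_g=\theta_s+\tau$. The coefficients of the second fundamental form are
$$\kappa_n,\qquad w_0\kappa_n+r\tau_g,\qquad w_0(w_0\kappa_n+r\tau_g)+r(\omega_0+\theta_t).$$
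Hence (2.1) becomes
$$\kappa_n(\omega_0+\theta_t-\tau_gw_0)=r(\tau_g^2+K).\tag{2.3}$$

**Lemma 2.2.** *The surface is not part of a sphere, and $\alpha$ is not an arc of a circle.*

*Proof.* On a sphere $\kappa\sin\theta$ is constant, so $\theta_t=0$. If $\alpha$ were a circle, the result of [6] quoted above would make the moving circles coaxial. They have equal radii, so $K=0$. ∎

## 3. A particular case of Theorem 1.2

We use the following theorem of Ax [1]. If $y_1,\dots,y_n$, $n\geq1$, are analytic functions of one variable that are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})$ has transcendence degree at least $n+1$.

**Proposition 3.1.** *The function $\theta$ is not of the form $\theta_1(s)+\theta_2(t)$.*

*Proof.* Suppose that it is. Then $\tau_g$ depends only on $s$.

*Step 1: the equation $w_+(\chi)=0$.* We describe isotropic planes as in the Weierstrass representation. Let $e(q)$ be the image of $\big(\frac{1-q^2}2,\frac{i(1+q^2)}2,q\big)$ under an element of $SO(3,\mathbb C)$, to be chosen later. Then $\langle e,e\rangle=0$, $\langle e_q,e_q\rangle=1$ and $\langle e,\bar e\rangle=h^2/2$, where
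$$h=a_0+bq+\bar b\bar q+a_1q\bar q$$
is a positive definite Hermitian form.

Write $e_+(s)=\lambda(s)e(q(s))$. Then
$$|\lambda|=2/h,\qquad\mathbf t=\pm\big(e_q-2h^{-1}h_q\,e\big),\qquad\lambda q'=\mp\kappa.\tag{3.1}$$
As $q'\neq0$, the formula $f(q(s))=\langle\alpha,e(q(s))\rangle$ defines a holomorphic function $f$, and $f_q=\langle\alpha,e_q\rangle$. Since $\langle\alpha,\mathbf t\rangle$ is real,
$$\operatorname{Im}(hf_q-2h_qf)=0\quad\text{along }q(s).\tag{3.2}$$
We have $f_{qqq}\not\equiv0$. Otherwise $f=\langle x_0,e\rangle$ for some $x_0\in\mathbb C^3$. Then $\langle\alpha-x_0,\alpha-x_0\rangle=0$, and $\alpha$ is a circle.

Put $\Omega(q)=\langle\omega,e(q)\rangle$. Since $e\times\omega=\pm i(\Omega_qe-\Omega e_q)$, the equation $w_+(\chi)=0$ reads
$$\Omega f_q-\Omega_qf=\pm i\langle v,e\rangle.$$
Three differentiations show that $\Omega^2f_{qqq}$ is constant. So $\omega$ is determined up to a factor, and $\omega$ determines $v$. The solutions $\chi$ therefore form a space of dimension at most one.

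*Step 2: two special Killing fields.* Consider the equation $w_+(\chi)=Ye^{2i\theta_1}w_-(\chi)$, with parameter $Y\in\mathbb C$. It has the solution $\xi(t)$ for $Y=e^{2i\theta_2(t)}$, hence a nonzero solution for infinitely many $Y$. So it has a polynomial solution $\chi(Y)=\chi_0+Y\chi_1+\cdots$ with $\chi_0\ne0$. Thus
$$w_+(\chi_0)=0,\qquad|w_+(\chi_1)|=|w_-(\chi_0)|.\tag{3.3}$$
By Step 1, $\chi(Y)$ spans the space of solutions for $Y=0$, and so for all but finitely many $Y$. Hence $\xi(t)$ is a multiple of $\chi(e^{2i\theta_2(t)})$ for generic $t$.

By (2.3), the expression
$$\omega_0-\tau_gw_0+\frac{2i(\tau_g^2+K)\,w_+}{\kappa\,(Ye^{2i\theta_1}-1)},$$
evaluated on $\chi(Y)$, is independent of $s$ for infinitely many $Y$, hence identically in $Y$. Expanding at $Y=0$ gives
$$(\omega_0-\tau_gw_0)(\chi_0)=\text{const.},\tag{3.4}$$
$$(\omega_0-\tau_gw_0)(\chi_1)-2i\kappa^{-1}(\tau_g^2+K)\,w_+(\chi_1)=\text{const.}\tag{3.5}$$

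*Step 3: the axis of $\chi_0$.* In the rest of the proof $\omega,v,\Omega,w_0,\dots$ refer to $\chi_0$ unless otherwise indicated. By (2.2), $\omega_+=i\kappa w_0$. Since also $\omega_+=\lambda\Omega$, (3.1) gives $ds/w_0=\pm i\,dq/\Omega$.

By (2.2), the logarithmic derivative of $\omega_+e^{-i\theta_1}$ is $i(\omega_0-\tau_gw_0)/w_0$. So (3.4) yields, for some $\gamma\in\mathbb C$,
$$|\Omega|/h=\text{const.}\,\Big|\exp\Big(\gamma\int dq/\Omega\Big)\Big|.\tag{3.6}$$

Suppose that $\omega$ is isotropic. We can arrange that $\Omega=1$ and $h=1+|q|^2$. Then $f=cq^3+(\text{quadratic})$ with $c\neq0$. Equation (3.2) says that $\operatorname{Im}\big(cq^2(3+|q|^2)\big)$ is a linear combination of $1,q,\bar q,|q|^2$. In particular $q$ and $\bar q$ are algebraically dependent. By (3.6) and Ax's theorem, $\operatorname{Re}(\gamma q)$ and $h$ are constant. So $|q|$ is constant, and the term $\operatorname{Im}(cq^2)$ cannot cancel in (3.2). This is a contradiction.

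Therefore we can arrange that $\Omega=q$. Then $f=cq\log q+(\text{quadratic})$ with $c\neq0$. We claim that $|q|$ is constant and $b=0$.

Put $\mu=h-2qh_q=a_0-bq+\bar b\bar q-a_1q\bar q$. If $\mu\equiv0$ along the curve, the claim follows by taking real and imaginary parts. Otherwise (3.2) is a nontrivial relation
$$c\mu\log q-\bar c\bar\mu\log\bar q\in\mathbb C[q,\bar q].$$
So the field $\mathbb C(q,\bar q,\log q,\log\bar q)$ has transcendence degree at most $3$. It contains $h$, and also $\log h$ by (3.6). By Ax's theorem some nontrivial monomial in $q,\bar q,h$ is constant. Thus $q$ and $\bar q$ are algebraically dependent, and the degree is at most $2$.

By Ax's theorem again, $\log\bar q$ and $\log h$ are rational multiples of $\log q$ modulo constants. So $\arg q$ or $|q|$ is constant. In the first case $h$ would be a multiple of a power of $|q|$, which is impossible since $a_0,a_1>0$. In the second case $h$ is constant, whence $b=0$. This proves the claim.

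The equality $b=0$ means that the directions $e(0)$ and $e(\infty)$ are complex conjugate. Both are orthogonal to $\omega$. So after scaling $\chi(Y)$ we may assume that $\omega$ is a real unit vector. Since $|\omega_+|$ is constant, so is $\omega_0$, and $\langle\omega,\mathbf n\rangle=0$.

*Step 4: conclusion.* Now $w_0=\langle\omega,\mathbf b\rangle/\kappa$ is real, so $\langle\operatorname{Im}v,\mathbf t\rangle=0$. If $v$ were real, then $w_\pm(\chi_0)=0$. Then $\xi(t)$ would be a multiple of $\chi_0$ and $r$ would vanish. Hence $\alpha$ is planar, $\omega=\pm\mathbf b$ and $w_0=\pm1/\kappa$.

The function $\langle\chi_0(\alpha),\mathbf n\rangle=-i\langle v,\mathbf b\rangle$ is a constant $c_0$, and $w_0'=c_0\kappa$. Since $\alpha$ is not a circle, $c_0\neq0$. So $1/\kappa$ is proportional to a suitably normalized tangent angle $\psi$, and $\alpha$ is part of an involute of a circle. By (3.4), $\tau_g$ is a constant multiple of $\kappa$. By (3.3), $|w_+(\chi_1)|=2|c_0|$.

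These identities and (3.5) extend analytically to all $\psi>0$. As $\psi\to\infty$ we have $\alpha=O(\psi)$ and $\tau_g=O(1/\psi)$. So the first term of (3.5) stays bounded, while the second grows like $|K|\psi$. This is a contradiction. ∎

## 4. Isotropic tangent planes

In this section we prove the opposite statement.

**Proposition 4.1.** *The function $\theta$ is of the form $\theta_1(s)+\theta_2(t)$.*

### 4.1. Complexification

By Lemma 2.1 the fields $\mathbb C(\alpha,\mathbf t,\kappa)$ and $\mathbb C(\xi,g)$ are closed under differentiation, and their constants are the complex numbers. Choose smooth affine varieties $V_1$ and $V_2$ with these function fields. We may assume that the two derivations, $\alpha$, its Frenet apparatus, $1/\kappa$, $\xi$ and $g$ are regular on them. The real curve and the real motion give Zariski dense integral curves in $V_1$ and $V_2$.

Now $e^{2i\theta}=w_+/w_-$ is a rational function on $V_1\times V_2$. Suppose that no component of its divisor dominates both factors. After shrinking the factors it is then a regular function without zeros. By Rosenlicht's theorem [11], such a function on a product of irreducible varieties is a product of functions on the factors. This gives Prop. 4.1.

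So assume that a component $D$ dominates both factors. By symmetry we assume that $w_+/w_-$ vanishes on $D$. We will show that this is impossible.

Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field, stable under conjugation, over which all these data and $K$ are defined. Put $\mathcal K=\Bbbk(V_1\times V_2)$. Choose a point $(\mathsf p_1,\mathsf p_2)\in D$ generic over $\Bbbk$. Then $\mathsf p_j$ is generic in $V_j$.

The local complex integral curve through $\mathsf p_j$ is Zariski dense over $\mathbb C$. Indeed, linearly independent elements of $\Bbbk[V_j]$ have a nonzero Wronskian, and this Wronskian does not vanish at $\mathsf p_j$.

These two integral curves define a holomorphic curve $\alpha(s)$, a holomorphic motion $g(t)$ and a map $\Psi=g\alpha$ near $(s,t)=(0,0)$. They also embed $\mathbb C(V_1\times V_2)$ in the field of meromorphic germs. We will use three consequences.

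* An algebraic identity between the data and their derivatives holds for the holomorphic data if and only if it holds for the real data.
* A complex number that is algebraic over $\mathcal K$ belongs to $\Bbbk$, because $\mathcal K$ and $\mathbb C$ are linearly disjoint over $\Bbbk$.
* The divisor $D$ cuts out a smooth curve $\Gamma=\{s=s(t)\}$ with $\dot s\ne0$. The order along $\Gamma$ of an element of $\mathcal K$ equals its order along $D$.

For the last one, note that both vector fields are transversal to $D$ at $(\mathsf p_1,\mathsf p_2)$. Otherwise one of them would be tangent to $D$ everywhere. By density, $D$ would then contain a generic fibre of one projection.

Let $\Pi(s)$ be the isotropic plane through $\alpha(s)$ orthogonal to $e_+(s)$, and let $\Pi_0=g(0)\Pi(0)$. Choose affine coordinates on $\mathbb C^3$ with origin $\Psi(0,0)$, metric $2\,dx\,dz+dy^2$, and $\Pi_0=\{z=0\}$. A graph $z=h(x,y)$ has curvature $K$ when
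$$h_{xx}h_{yy}-h_{xy}^2=-Kf^2,\qquad f=2h_x-h_y^2.\tag{4.1}$$
Here $f$ is the determinant of the induced metric. Its zeros are the points with isotropic tangent plane.

**Lemma 4.2.** *Near $(0,0)$, the map $\Psi$ takes values in a holomorphic graph $\Sigma$ satisfying (4.1). The set $\{f=0\}\subset\Sigma$ is a piece of a straight line $\ell$, along which $h$ vanishes to order exactly two. Moreover $\Psi(\Gamma)\subset\ell$ and $g(t)\Pi(s(t))=\Pi_0$.*

*Proof.* Off $\Gamma$ the map $\Psi$ is an immersion with normal direction $A\big(e_+-(w_+/w_-)e_-\big)$. This vector is holomorphic across $\Gamma$, so it gives holomorphic Cauchy data for (4.1) along $\Psi(\cdot,0)$. The data are non-characteristic, since $\langle\alpha'',e_+\rangle=\kappa\neq0$.

The Cauchy–Kovalevskaya theorem provides $\Sigma$. By uniqueness, $\Psi$ takes values in $\Sigma$ near the points $(s,0)$ with $s\neq0$, and hence near $(0,0)$.

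Equation (4.1) says that $df\wedge dh_y=-2Kf^2dx\wedge dy$. Let $f$ vanish to order $k$ on a branch of $\{f=0\}$. If $h_y$ were not constant on that branch, the left side would vanish to order $k-1$ and the right side to order $2k$. So $h_y$ is constant on each branch. Since the branches pass through the origin, $h_y=h_x=h=0$ on them.

The Hessian of $h$ is nonzero at the origin. Hence $\{f=0\}=\{dh=0\}$ is a smooth curve, and $h=\sigma^2/2$ with $d\sigma\neq0$. The terms of first order in $\sigma$ in (4.1) give
$$\sigma_y^2\sigma_{xx}-2\sigma_x\sigma_y\sigma_{xy}+\sigma_x^2\sigma_{yy}=0\quad\text{on }\{\sigma=0\}.$$
So this curve is straight. Finally, the tangent plane at a point of $\Psi(\Gamma)$ is the isotropic plane $g(t)\Pi(s(t))$. ∎

**Lemma 4.3.** *If $\Pi_0$ is defined over $\Bbbk$, then $\alpha$ is an algebraic curve, and so $\dim V_1=1$.*

*Proof.* The plane $\Pi(\mathsf p_1)=g(\mathsf p_2)^{-1}\Pi_0$ is defined over $\Bbbk(\mathsf p_1)\cap\Bbbk(\mathsf p_2)$. This field has transcendence degree at most one, because $\Bbbk(\mathsf p_1,\mathsf p_2)$ has degree $\dim V_1+\dim V_2-1$. So the planes $\Pi(s)$ belong to an algebraic one-parameter family.

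Their envelope is swept out by the lines $\alpha+\mathbb Ce_+$. It is an irreducible algebraic surface with isotropic tangent planes. If the real curve $\alpha$ were Zariski dense in it, the surface would be defined over $\mathbb R$ and would have a smooth real point. The tangent plane there would be both real and isotropic, which is impossible. ∎

### 4.2. The line $\ell$ is not isotropic

We will show that $\Sigma$ is a multi-soliton surface. The resonance values below are of the kind that occurs for the bubbletons of Sterling and Wente [12]. The use of higher Jacobi fields to prove finiteness is inspired by Pinkall and Sterling [10].

*Step 1: asymptotic coordinates.* After a complex homothety, $K=-1$. Take $\ell$ as the $y$-axis, so $h=c(y)x^2+O(x^3)$ with $c\neq0$, and $f=4cx+O(x^2)$. The asymptotic directions are
$$\partial_y+\frac{-h_{xy}\pm if}{h_{xx}}\,\partial_x=\partial_y+\Big(-\frac{c_y}c\pm2i+O(x)\Big)x\,\partial_x.$$
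These vectors have squared length $1+O(x^3)$. By the Gauss–Codazzi equations, their normalizations are coordinate fields $\partial_u,\partial_v$ off $\ell$, with
$$I=du^2+2\cos\phi\,du\,dv+dv^2,\qquad II=\pm2\sin\phi\,du\,dv,\qquad\phi_{uv}=\sin\phi.\tag{4.2}$$

The closed form $du+dv$ is holomorphic and equals $dy$ at the points of $\ell$. The closed form $2i(du-dv)$ has a logarithmic pole with residue $1$ along $\ell$. Put
$$\eta=u+v,\qquad E=e^{i(u-v)}.$$
Then $(\eta,E^2)$ are holomorphic coordinates on $\Sigma$, and $\ell=\{E^2=0\}$. Also $\cos\phi=1$ on $\ell$, and $\sin^2\phi$ is $x^3$ times a unit. Hence
$$\phi=\sum_{k=3,5,7,\dots}\phi_k(\eta)E^k\not\equiv0,\qquad\partial_u\partial_v=\partial_\eta^2+(E\partial_E)^2.$$

*Step 2: expansion in exponentials.* For each odd $k\geq3$ and each $\mu=\pm\sqrt{k^2-1}$, put $a=k+\mu>0$ and introduce a variable $X_a$. Let $\partial_u,\partial_v$ act on formal series by $\partial_uX_a=iaX_a$ and $\partial_vX_a=-ia^{-1}X_a$.

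The operator $\partial_u\partial_v$ multiplies $\prod X_a^{n_a}$ by
$$\Big(\sum n_aa\Big)\Big(\sum n_a/a\Big)\geq\Big(\sum n_a\Big)^2.$$
This exceeds $1$ in degree at least two. So there is a unique formal solution $\Phi=\sum X_a+(\text{higher terms})$ of $\Phi_{uv}=\sin\Phi$, and it is odd. In the same way, a formal solution of $Y_{uv}=Y\cos\Phi$ without constant term is determined by its linear part.

There are constants $C_a$ such that $\phi$ is obtained from $\Phi$ by substituting
$$X_a=C_aE^ke^{i\mu\eta}=C_ae^{i(au-v/a)}.$$
Indeed, suppose that the two series agree below order $E^k$. The difference $d$ of their coefficients of $E^k$ satisfies $d''+(k^2-1)d=0$, so it is absorbed by the two new constants.

Enumerate the values $a$ with $C_a\neq0$ as $a_j=k_j+\mu_j$, with $k_1\le k_2\le\cdots$, and write $X_j=X_{a_j}$.

*Step 3: there are only finitely many $a_j$.* We use the higher symmetries of the sine-Gordon equation [9, 10]. They are polynomials
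$$Y_0=\phi_u,\qquad Y_1=\phi_{uuu}+\tfrac12\phi_u^3,\qquad\dots$$
in the $u$-derivatives of $\phi$, with rational coefficients. The linear part of $Y_m$ is $\partial_u^{2m+1}\phi$. Each of its monomials has odd degree and contains $2m+1$ derivatives in all. The equation $(Y_m)_{uv}=Y_m\cos\phi$ is a formal consequence of $\phi_{uv}=\sin\phi$. By Step 2,
$$Y_m=\sum_j(ia_j)^{2m+1}X_j\,\partial\Phi/\partial X_j.$$

Suppose that the sequence $a_j$ is infinite. The odd polynomial $\lambda\prod_{l\le j+1,\,l\ne j}(\lambda^2-a_l^2)$ gives a linear combination $J_j$ of $Y_0,\dots,Y_j$, with algebraic coefficients, such that
$$J_j=X_j+O(E^{k_j+1}).\tag{4.3}$$
Here we used that $k_{j+2}>k_j$. We pull these functions back by $\Psi$.

By (2.1), the discriminant of the asymptotic equation is a square in $\mathcal K$. Hence $\partial_u=\sqrt\rho\,\delta$, where $\rho\in\mathcal K$ and $\delta$ is a derivation of $\mathcal K$. Also $\cos^2\phi$ and $\rho_1=\phi_u^2$ belong to $\mathcal K$. Thus $\partial_u^{m+1}\phi=\phi_u\rho^{m/2}F_m$, where
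$$F_0=1,\qquad F_{m+1}=\delta F_m+\Big(\frac{\delta\rho_1}{2\rho_1}+m\frac{\delta\rho}{2\rho}\Big)F_m.$$
On a smooth projective compactification of $V_1\times V_2$, the polar divisor of $F_m$ is therefore at most $m$ times a fixed divisor. It follows that $J_j^2\in\mathcal K$ and that its polar divisor has degree $O(j)$. Its zero divisor has the same degree, and by (4.3) it contains $D$ at least $k_j$ times. Hence
$$k_j=O(j).\tag{4.4}$$

On the other hand, if some of the $\mu_j$ are linearly independent over $\mathbb Q$, then the corresponding $J_j$ are algebraically independent. This is because distinct monomials in them have distinct exponentials in $\eta$ as leading coefficients. Since $\mathcal K$ has finite transcendence degree, the $\mu_j$ span a finite-dimensional space over $\mathbb Q$.

Square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$. So each $k_j$ solves one of finitely many Pell equations $k^2-dm^2=1$. The solutions of a Pell equation grow geometrically, so $j=O(\log k_j)$. This contradicts (4.4).

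*Step 4: the explicit form of $\Sigma$.* Let $a_1,\dots,a_N$ be the full list. We recall the multi-soliton construction and Sym's formula [2, 13] in the form needed here. Put
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\epsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad M(\lambda)=\begin{pmatrix}P(\lambda)&-Q(-\lambda)\\Q(\lambda)&P(-\lambda)\end{pmatrix}.$$
Here $P$ is monic of degree $N$, $\deg Q<N$, and we require $M(a_j)(X_j,1)^T=0$ for all $j$. At $X=0$ this linear system has the unique solution $P=\prod(\lambda+a_j)$, $Q=0$. So $M$ is rational in $X$ over $\overline{\mathbb Q}$ and regular at $X=0$.

We have $M(-\lambda)=\epsilon M(\lambda)\epsilon^{-1}$ and $\det M=\prod(a_j^2-\lambda^2)$. Define $\tilde\phi(X)$ by $\tan(\tilde\phi/2)=Q(0)/P(0)$. By Lagrange interpolation, every $X_j$ has a nonzero coefficient in the linear part of $\tilde\phi$.

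Let $\Theta=M\exp\big(\tfrac i2(\lambda u-v/\lambda)\sigma_3\big)$, for arbitrary values of the constants $C_{a_j}$. The kernels of $\Theta(\pm a_j)$ do not depend on $(u,v)$, so $d\Theta\,\Theta^{-1}$ has no poles at $\pm a_j$. Its behaviour at $\lambda=0$ and $\lambda=\infty$ gives
$$\Theta_u\Theta^{-1}=\tfrac12(i\lambda\sigma_3+\tilde\phi_u\epsilon),\qquad\Theta_v\Theta^{-1}=\frac{\cos\tilde\phi\,\sigma_3+\sin\tilde\phi\,\sigma_1}{2i\lambda}.$$
The compatibility condition is $\tilde\phi_{uv}=\sin\tilde\phi$. By the uniqueness in Step 2, we have $\tilde\phi=\phi$ after rescaling the $X_j$.

Identify $\mathbb C^3$ with the traceless matrices, with quadratic form $4\det$. Differentiation shows that the traceless part of $\Theta^{-1}\Theta_\lambda$ at $\lambda=1$ has unit normal $\frac12\Theta^{-1}\epsilon\Theta$ and the fundamental forms (4.2). By Bonnet's theorem, $\Sigma$ is congruent to
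$$\tfrac i2\eta\,\sigma_3+E^{-\sigma_3/2}R(X)E^{\sigma_3/2},\tag{4.5}$$
where $R$ is the traceless part of $M^{-1}M_\lambda$ at $\lambda=1$. Since $R(0)$ is diagonal and $X=O(E^3)$, letting $E\to0$ shows that $\ell$ corresponds to the axis $\mathbb C\sigma_3$.

*Step 5: conclusion.* The map $X\mapsto(\partial_u\phi,\dots,\partial_u^N\phi)$ is rational over $\overline{\mathbb Q}$. Its Jacobian at $0$ is a nonzero multiple of a Vandermonde determinant. So the $X_j$, as functions of $(s,t)$, are algebraic over $\mathcal K$.

Conjugate (4.5) by $\Theta$. This shows that the coordinates of $\ell$ in the moving frame $(\Psi;\Psi_u,\mathbf N,\mathbf N\times\Psi_u)$ are rational in $X$ over $\overline{\mathbb Q}$. Hence its coordinates in the original fixed frame are constants algebraic over $\mathcal K$, and they lie in $\Bbbk$. The plane $\Pi_0$ is one of the two isotropic planes through $\ell$, so it is defined over $\Bbbk$ too. By Lemma 4.3, $\alpha$ is algebraic.

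Now restrict to $t=0$. The $X_j$, the position and the normal are algebraic functions on the curve. By (4.5) so is $\eta$. The off-diagonal entries of the normal show that $E$ is also algebraic. Hence $e^{i\mu_1\eta}$, a constant multiple of $X_1E^{-k_1}$, is algebraic as well. This forces $\eta$ to be constant on the curve.

But at the origin $d\eta=dy$, and $dy$ does not vanish on a non-isotropic vector of $\Pi_0$, such as $\Psi_s$. So this case is impossible.

### 4.3. The line $\ell$ is isotropic

Now $\ell$ is the $x$-axis. Use the partial Legendre transform $p=h_y$, $L(x,p)=py-h$. Then $y=L_p$ and $h_x=-L_x$, and (4.1) becomes
$$L_{xx}=KU^2L_{pp},\qquad U=p^2+2L_x=-f.\tag{4.6}$$
Write $L=\sum_{k\ge2}b_k(x)p^k$ and $b=b_2$, so that $b(0)\neq0$. By (4.6), $b_k''$ is a polynomial in the $b_j$ and $b_j'$ with $j\le k-2$. So *all the $b_k$ are polynomials, and $b$ and $b_3$ are affine.*

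The next three lemmas exclude this case.

**Lemma 4.4.** *The plane $\Pi_0$ is defined over $\Bbbk$.*

*Proof.* In coordinates with metric $2\,dx\,dz+dy^2$ we can write
$$\zeta=(v_1+mx+ly,\;v_2+nx-lz,\;v_3-mz-ny).$$
Let $\hat\omega=A\omega$ be the angular velocity of $\zeta$. Up to nonzero constant factors, $n,m,l$ are its scalar products with $\partial_x,\partial_y,\partial_z$.

At time $t$ the moving curve is $x=x(t)+x_1(t)p+\cdots$. Along it $\zeta$ is tangent to $\Sigma$, so $\zeta^z+L_x\zeta^x-p\zeta^y=0$. Put $\vartheta=1+2b'$. The coefficients of $1,p,p^2$ give, at $x=x(t)$,
$$v_3=0,\qquad v_2+n(x+2b)=0,\qquad\vartheta nx_1=b'(v_1+mx)-mb-3nb_3.$$
The velocity $(\dot x,0,0)$ of $\Psi(s(t),t)$ is $\zeta$ plus a multiple of $(x_1,2b,0)$. As $\zeta^y=-2nb$, this gives $\dot x=v_1+mx+nx_1$.

If $n\equiv0$, then $\zeta$ preserves $\ell$ and $g(t)^{-1}\ell$ is a fixed line. This is false, because its direction is $e_+(s(t))$. So we may put $X=v_2/n=-\vartheta x-2b(0)$. Eliminating $x$ and $x_1$, we obtain constants $c_1,\dots,c_5$, all zero if $\vartheta=0$, such that
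$$n\not\equiv0,\qquad v_3=0,\qquad\dot X=c_1v_1+c_2m+c_3n+(c_4m+c_5n)X.\tag{4.7}$$

Call a coordinate system *admissible* if (4.7) holds in it for some constants, with $X=v_2/n$. The equations in (4.7) are algebraic identities on $V_2$, so they hold for the real motion. For the same reason, every automorphism of $\mathbb C$ over $\Bbbk$ takes admissible systems to admissible systems. Also (4.7) is invariant under changes of the time parameter. We now use the real motion and distinguish three cases.

*(a) The direction of $\hat\omega$ is constant.* Choose the time so that $\hat\omega$ is constant. Then $\omega,l,m,n$ are constant. Since $v_3=0$, we have $\zeta=\zeta_0+\varphi(t)d$, where $d$ is the translation by a real unit vector orthogonal to $\partial_x$. Then $X$ is a nonconstant affine function of $\varphi$, and (4.7) gives $\ddot\varphi=c\dot\varphi$.

The translation part $v$ of $\xi$ satisfies $\dot v=\dot\varphi A^{-1}d$. Hence $\dot v=cv-\omega\times v+\text{const}$. So $v$ is an entire function with $\dot v=O(1+|v|)$. It is not constant, since $\Delta\ne0$.

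Take complex times along which $|v|\to\infty$ and $v/|v|\to v_\infty$. The left side of (2.1) is $O(|v|^3)$, so the right side gives $\langle\mathbf t,v_\infty\rangle^2=\langle v_\infty,v_\infty\rangle$ for all $s$. Since $\mathbf t$ is not constant, the real and imaginary parts of $v_\infty$ are dependent. Then the same equation makes $\mathbf t$ parallel to $v_\infty$, a contradiction.

*(b) The direction of $\hat\omega$ varies, and the direction of $\ell$ is not defined over $\Bbbk$.* The conjugates of $\ell$ over $\Bbbk$ then have all isotropic directions except countably many. So for all but countably many $t_0$ there is an admissible system with $n(t_0)=0$. The function $X$ solves a linear differential equation with analytic coefficients, so it has no pole at $t_0$. Thus $n=v_2=v_3=0$ at $t_0$, and $\langle\hat\omega,\zeta\rangle=0$ there.

Therefore each $\zeta(t)$ is a pure rotation about a real axis $\Lambda(t)$. The condition $v_3=0$ says that $\Lambda(t)$ meets every conjugate of $\ell$ in projective space.

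If three of the axes were pairwise skew, the conjugates of $\ell$ would lie on the quadric through them. The section at infinity of this quadric would be the conic of isotropic directions. This is impossible, since the quadric contains real lines.

So any two axes meet, and the axes are coplanar or concurrent. A real plane has only two isotropic directions. Hence the axes pass through one point $O$, which also lies on some conjugate of $\ell$. The point $O$ is the only common zero of the fields $\zeta$, so it is defined over $\Bbbk$. Therefore $O\in\ell$.

Now $O'=g(t)^{-1}O$ is a fixed real point, and it lies on all the lines $\alpha+\mathbb Ce_+$. So $\langle\alpha-O',\alpha-O'\rangle\equiv0$, which is impossible for the real curve.

*(c) The direction of $\hat\omega$ varies, and the direction of $\ell$ is defined over $\Bbbk$.* Choose reference coordinates over $\Bbbk$, with $\partial_x$ parallel to $\ell$, such that $z=\bar x$ and $y$ is real on $\mathbb R^3$. In them $v_3=\bar v_1$, $l=-\bar n$, $m$ is imaginary and $v_2$ is real. Moving the origin to the point $(x_0,y_0,z_0)=\Psi(0,0)$ gives an admissible system, so
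$$v_3=mz_0+ny_0.$$

Suppose that $\Pi_0=\{z=z_0\}$ is not defined over $\Bbbk$. Then there is a second admissible origin with a different $z_0$. As the direction of $\hat\omega$ varies, the two origins have the same $y_0$, and $m=0$. Choose the time so that $n=e^{i\psi}$. Then $\psi$ is not constant.

In the two admissible systems, the first translation coefficient is $(\bar y_0-y_0)/n$, and $X=v_2/n+x_0+z_0/n^2$. By (4.7), the derivatives of $n^{-2}$ and of $v_2/n$ are both linear combinations of $n,n^{-1},v_2$. That is, for some constants $d_j$,
$$\dot\psi=d_1n^3+d_2n+d_3n^2v_2,\qquad\dot v_2-i\dot\psi v_2=d_4n^2+d_5+d_6nv_2.$$

If $d_3\neq0$, the imaginary part of the first equation expresses $v_2$ as an odd rational function of $n$, with at most simple poles at $0$ and $\infty$. It has no other poles. Indeed, in the imaginary part of the second equation, $\dot\psi v_2$ would have a pole of twice the order, which nothing could cancel. So $v_2$ is a combination of $n$ and $n^{-1}$.

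In all cases, then, $\dot\psi$ is a combination of $e^{3i\psi}$ and $e^{i\psi}$. Being real, it vanishes. This contradiction proves the lemma. ∎

**Lemma 4.5.** *The surface $\Sigma$ is algebraic.*

*Proof.* By Lemmas 4.3 and 4.4, $V_1$ is a curve. Let $\mathcal G\subset SE(3,\mathbb C)\times V_1$ be the Zariski closure of the analytic curve $t\mapsto(g(t),s(t))$. It is irreducible, and $g\alpha(\mathsf p)\in\ell$ for all $(g,\mathsf p)\in\mathcal G$.

The coefficients of $h$, as a power series in $y$, are polynomials in $x$ and $1/b(x)$. So the Taylor coefficients at $\mathsf p$ of $z-h(x,y)$ along $g\alpha$ are rational functions on $\mathcal G$, regular at the initial point. They vanish on the analytic curve, hence on $\mathcal G$.

Therefore the morphism $\mathcal G\times V_1\to\mathbb C^3$, $(g,\mathsf p,\mathsf p')\mapsto g\alpha(\mathsf p')$, maps a nonempty Euclidean open set into $\Sigma$. Its image has dimension at most two, and it contains the image of $\Psi$. ∎

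**Lemma 4.6.** *The surface $\Sigma$ is not algebraic.*

*Proof.* After a homothety, $K=1$. Suppose that $L$ is algebraic. We will use the following fact: if a series in powers of $p^{1/2}$ with coefficients in $\mathbb C[[\lambda]]$ is algebraic over $\mathbb C(\lambda,p)$, then each coefficient is algebraic over $\mathbb C(\lambda)$. For the first coefficient, take the lowest order terms of an equation. Then subtract and repeat.

We distinguish three cases according to the constant $b'$.

*(i) $b'\neq0,-\frac12$.* Induction in (4.6) gives $\deg b_k\le k-1$. With $\lambda=xp$ we thus have $L=pG(\lambda)+O(p^2)$, where $G$ is algebraic. For $W=1+2G'$, equation (4.6) gives $W'=W^2\big(\lambda^2(W-1)\big)'$. Hence
$$\lambda^2=\frac{CW-1}{W(W-1)},\qquad C=\frac1{1+2b'}\neq0,1.$$
This is an elliptic curve. On it the differential $\lambda\,dW=d(\lambda W-\lambda-2G)$ has a single pole, of order two. Taking the trace of its algebraic primitive, we get a rational function with a single simple pole on an elliptic curve. This is impossible.

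*(ii) $b'=-\frac12$.* Then $U=cp^n+\cdots$ with $n\ge3$ and $c\neq0$. We have
$$U_x=2U^2\Big(L_{pp}(0,p)-x+\tfrac12\int_0^xU_{pp}\,dx\Big),$$
so $c$ is constant. Give $p$ weight $1$ and $x$ weight $-n/2$. By induction on the power of $p$, all monomials of $U$ have weight at least $n$. Since $n/2-2>-n/2$, the only term of lowest weight in the bracket is $-x$.

So the leading part of $U$ solves $U_x=-2xU^2$, and equals $cp^n/(1+cp^nx^2)$. With $\lambda=xp^{n/2}$, the leading coefficient of the algebraic function
$$2L(x,p)-2L(0,p)+xp^2=\int_0^xU\,dx$$
is then $\sqrt c\arctan(\sqrt c\,\lambda)$, which is not algebraic.

*(iii) $b'=0$.* Now $\deg b_k\le k-2$, so $L=p^2G(\lambda)+O(p^3)$ with $\lambda=xp$. Equation (4.6) gives $G''=(\lambda^2G)''$, so
$$G=\frac{B_1}{1-\lambda}+\frac{B_2}{1+\lambda},\qquad B_1+B_2=b\neq0.$$
Using the symmetry $(x,L)\mapsto(-x,-L)$, we may assume $B_1\neq0$. Put
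$$\rho=\sqrt U=p+p^2G'+O(p^3),\qquad Z=\rho_p-\rho_x/\rho^2=1+O(p),$$
where the derivatives are taken in the variables $(x,p)$.

The vector $\partial_x-U\partial_p$ is asymptotic and has squared length $\rho^2(Z^2-1)$. An isotropic asymptotic direction forces $H^2=K$, where $H$ is the mean curvature. By Lemma 2.2 this does not hold identically. So
$$T=\frac{Z-1}{Z+1}=p^m\big(T_0(\lambda)+pT_1(\lambda)+\cdots\big),$$
where $m\geq1$, $T_0\ne0$, and $T_0,T_1$ are algebraic.

From (4.6) we get $(\rho_x/\rho^3)_x=(\rho\rho_p)_p-1$. This is equivalent to $(\partial_x+\rho^2\partial_p)Z=\rho(1-Z^2)$, that is,
$$(\partial_x+\rho^2\partial_p)\log T=-2\rho.$$
The first two orders in $p$, at fixed $\lambda$, give
$$\frac{T_0'}{T_0}=-\frac{m+2}{1+\lambda},\qquad\Big((1+\lambda)\frac{T_1}{T_0}\Big)'=2G'-\frac{2(m+2)G'}{1+\lambda}.$$
The last expression has residue $(m+2)B_1/2\neq0$ at $\lambda=1$. So it is not the derivative of an algebraic function. ∎

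Lemmas 4.5 and 4.6 are incompatible. Together with Sec. 4.2, this shows that $D$ does not exist, and Prop. 4.1 is proved.

## 5. Proof of Theorem 1.2

Propositions 3.1 and 4.1 contradict each other, so there is no surface as in Lemma 2.1. Hence $\Delta\equiv0$ on every smooth Darboux surface $S$ of constant curvature $K\neq0$. This is the first assertion.

The surfaces $g(t)^{-1}S$ thus contain $\alpha$ and have the same tangent planes along it. In particular, the normal curvature $\kappa_n$ and the geodesic curvature of the moving curve depend only on $s$. Where $\kappa_n\neq0$, the curve is non-characteristic for the curvature equation. There the surfaces $g(t)^{-1}S$ have the same jets of all orders along $\alpha$.

*Case $K>0$.* Here $\kappa_n\ne0$ everywhere, and $S$ is real analytic by elliptic regularity. So for $t$ near $t_0$, the motion $g(t)g(t_0)^{-1}$ maps a fixed small piece of $S$ into $S$. Hence the nonzero Killing field $\zeta(t_0)$ is tangent to that piece. By analyticity it is tangent to all of $S$.

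*Case $K<0$.* Now $S$ need not be analytic a priori. Normalize $K=-1$ and take local coordinates $(u,v)$ as in (4.2), with $0<\phi<\pi$. We claim that near each point of a dense open set, $\phi_v=c\,\phi_u$ for some constant $c$.

Where $\kappa_n\neq0$, the functions $\phi,\phi_u,\phi_v$ are determined by the jets of the surface, so they depend only on $s$. On the dense set where $\phi_u\neq0$ we can then write $\phi_u=F(\phi)$ and $\phi_v=G(\phi)$. The equality $F'G=FG'$ shows that $G/F$ is constant.

Where $\kappa_n$ vanishes on an open set, the moving curves are asymptotic, say $v=\text{const}$. Up to sign, $s=u+d(v)$. Their geodesic curvature is $\pm\phi_u$, so $\phi=F(s)+G(v)$ and
$$d'(v)F''(s)=\sin\big(F(s)+G(v)\big)\neq0.$$
Since $F$ is not constant, comparing two values of $v$ shows that $G$ and $d'$ are constant. This proves the claim.

The smooth function $\phi_{vv}/\phi_{uv}$ equals $c$ on this dense set, so its differential vanishes everywhere. Hence $\phi_v=c\,\phi_u$ on each connected chart, with a single constant $c$. The field $\partial_v-c\,\partial_u$ preserves both fundamental forms. By Bonnet's theorem it is the restriction of a Killing field of $\mathbb R^3$.

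Any Killing field tangent to a piece of $S$ acts by translations in $(u,v)$ and preserves $\phi$. So it is unique up to a factor, and by connectedness one Killing field is tangent to all of $S$.

In both cases the field is not a translation, because $K\neq0$. Therefore $S$ is helicoidal. ∎
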